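\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{paralist}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{dsfont}
\usepackage[hidelinks]{hyperref}
\calclayout

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mc}{\mathcal}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gep}{\varepsilon}
\newcommand{\gk}{\kappa}
\newcommand{\gl}{\lambda}
\newcommand{\gS}{\Sigma}
\newcommand{\gT}{\Theta}
\newcommand{\ssq}{\subseteq}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Posts in classical sequential growth models}
\author{Claude}
\date{Autonomous unpublished manuscript}
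\subjclass[2020]{60C05 (Primary); 06A07, 05C80, 60F15, 83C45 (Secondary)}

\begin{document}

\begin{abstract}
We study the classical sequential growth models of Rideout and Sorkin. These are random partial orders in which each new element $n$ is placed above a set $S$ of earlier elements, chosen with probability proportional to a weight $t_{|S|}$. A \emph{post} is an element comparable with all others. Martin, O'Connor, Rideout and Sorkin raised the question of which sequences $(t_k)$ produce infinitely many posts. We answer it for every sequence. If $p_n$ is the probability that $n$ chooses a given earlier element, then the number of posts is almost surely infinite when $\sum_n p_n^{-1}\exp(-\pi^2/(3p_n))$ diverges, and almost surely finite otherwise. The proof rests on an exact law for the ancestry process, which Burghart found for random $d$-DAGs and which extends to all of these models. We also count the posts, show that the same criterion governs breaks, and find the lower limit of the number of elements incomparable with $n$. Finally, we prove that every trajectory of the cosmic renormalisation map approaches the line of fixed points outside a set of times of density zero.
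\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

Let $t_0>0$ and $t_1,t_2,\ldots\geq0$ be real numbers, called \emph{couplings}, and write $[n]:=\{0,\dots,n-1\}$. Independently for each $n\geq0$, choose a random set $S_n\ssq[n]$ with
\begin{equation}\label{eq:model}
 \IP(S_n=S)=\frac{t_{|S|}}{\gl_n},\qquad\text{where}\qquad \gl_n:=\sum_{k=0}^n\binom nk t_k.
\end{equation}
Draw an arrow from $n$ to each element of $S_n$, and write $i\prec n$ if $i\neq n$ and some directed path leads from $n$ to $i$. The resulting random partial order on $\{0,1,2,\dots\}$ is the \emph{classical sequential growth model} (or \emph{CSG model}) with couplings $(t_k)$.

Rideout and Sorkin \cite{RS} derived these models from covariance and causality axioms, as a dynamics for the causal set approach to quantum gravity; see \cite{BL} for a mathematical survey. For $t_k=(p/(1-p))^k$, all arrows are present independently with probability $p$. This case is known as the \emph{random graph order}, or as \emph{transitive percolation}. The model in which each element chooses two predecessors was analysed by Georgiou \cite{Geo}, and the large-scale structure of general CSG models by Brightwell and Georgiou \cite{BG}.

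Our subject is the bottlenecks of the order. Put
\[
 \iota^-(m):=|\{i<m: i\nprec m\}|,\qquad \iota^+(m):=|\{j>m: m\nprec j\}|,
\]
so that $\iota(m):=\iota^-(m)+\iota^+(m)$ elements are incomparable with $m$. We call $m$ a \emph{post} if $\iota(m)=0$. There is a \emph{break} at $m\geq1$ if $i\prec j$ whenever $i<m\leq j$; in particular, every post is followed by a break. In causal set cosmology, posts and breaks represent a collapse of the universe followed by a new expansion. Sorkin's proposal \cite{Sor} for explaining the large size of the early universe requires a long succession of such cycles.

For transitive percolation, posts are well understood. For an integer $r\geq0$, let
\begin{equation}\label{eq:kappa}
 \gk_r(p):=\prod_{j>r}\big(1-(1-p)^j\big),\qquad 0\leq p\leq1.
\end{equation}
The following result is due to Alon, Bollob\'as, Brightwell and Janson; see \cite{BSW} for the one-sided form given here.

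\begin{theorem}[\cite{ABBJ}]\label{thm:ABBJ}
 In transitive percolation with parameter $0<p<1$, the probability that $m$ is a post tends to $\gk_0(p)^2$ as $m\to\infty$, and almost surely there are infinitely many posts.
\end{theorem}

Above a post $m$ of a general CSG model, the growth is governed by the \emph{renormalised} couplings
\begin{equation}\label{eq:renorm}
 t^{(m)}_k:=\sum_{j=0}^m\binom mj t_{k+j},
\end{equation}
of which only the ratios $t_1^{(m)}:t_2^{(m)}:\cdots$ matter. Martin, O'Connor, Rideout and Sorkin \cite{MORS} showed that the fixed points of this flow form the line of percolation models. They proved convergence to a fixed point when $t_k^{1/k}$ has a finite limit, and gave a trajectory that does not converge. Their paper leaves two problems:
\begin{enumerate}[(i)]
 \item\label{item:q1} Which CSG models have infinitely many posts? (\cite[footnote~2]{MORS})
 \item\label{item:q2} Is every trajectory attracted to the set of fixed points in some weaker sense? (This is conjectured in \cite{MORS}.)
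\end{enumerate}
There are partial results on Problem~(\ref{item:q1}). Ash and McDonald \cite{AM1,AM2} related the couplings to moment problems and studied posts from this point of view. Brightwell has announced a class of models beyond percolation with infinitely many posts, as reported in \cite{DZ1}; see also \cite{BL}. For finite random graph orders with $p=p(n)\to0$, Bollob\'as and Brightwell \cite{BB} located the appearance of posts at $p\sim\pi^2/(3\log n)$. More recently, Dowker and Zalel \cite{DZ2} determined the observables of \emph{cyclic} models, meaning those with infinitely many breaks almost surely. We know of no earlier necessary and sufficient condition, either for posts or for breaks. We give one in Theorem~\ref{thm:posts}, and we answer Problem~(\ref{item:q2}) in Theorem~\ref{thm:flow}.

Our starting point is an idea of Burghart \cite{Bur}. To study reachability in the random recursive $d$-DAG, he follows the number of vertices from which a fixed vertex can be reached. This \emph{ancestry process} is a Markov chain, and its law is an explicit product. In Section~\ref{sec:ancestry} we show that the product formula holds in every CSG model, which gives the exact law of $\iota^+(m)$.

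We have no such formula for $\iota^-(m)$, so we compare the elements just before $m$ with transitive percolation. This comparison alone would not suffice: near the threshold, its error is about as large as the probability of a post. However, $\iota^-(m)$ and $\iota^+(m)$ are independent, so the error is multiplied by a probability concerning $\iota^+(m)$, and the exact law shows that this factor is small enough. This is the content of the technical theorem in Section~\ref{sec:technical}, from which the remaining sections derive our results on posts.

\subsection{Main results}

For $n\geq1$, the probability that $S_n$ contains a given element of $[n]$ is
\begin{equation}\label{eq:pn}
 p_n:=1-\frac{\gl_{n-1}}{\gl_n}=\frac{\IE|S_n|}{n}.
\end{equation}
For integers $u\geq0$ define
\begin{equation}\label{eq:series}
 \gS_u:=\sum_{n\geq1}p_n^{-u-1}\exp\left(-\frac{\pi^2}{3p_n}\right),
\end{equation}
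where a term with $p_n=0$ is read as $0$. No regularity of the couplings is assumed.

\begin{theorem}\label{thm:posts}
 Consider any CSG model. If $\gS_0=\infty$, then almost surely there are infinitely many posts. If $\gS_0<\infty$, then almost surely there are only finitely many breaks, and hence only finitely many posts.
\end{theorem}

Thus a CSG model is cyclic exactly when $\gS_0=\infty$. When the posts run out, the other series determine how narrow the recurring bottlenecks are.

\begin{theorem}\label{thm:neck}
 In any CSG model, almost surely
 \[
  \liminf_{m\to\infty}\iota(m)=\inf\{u\geq0:\gS_u=\infty\},
 \]
 where $\inf\emptyset=\infty$.
\end{theorem}

Both results rest on the following count.

\begin{theorem}\label{thm:count}
 Fix integers $r,s\geq0$. Let $N_n$ be the number of $m\in\{1,\dots,n\}$ with $\iota^-(m)\leq r$ and $\iota^+(m)\leq s$, and let
 \[
  \Phi_n:=\sum_{m=1}^n\gk_r(p_m)\gk_s(p_m),\qquad \Lambda_n:=\log^{13}(3+\Phi_{2n}).
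 \]
 Then $|\IE N_n-\Phi_n|\leq C\Lambda_n$, where $C$ depends only on $r$ and $s$. Moreover, almost surely
 \begin{equation}\label{eq:count}
  N_n=\Phi_n+O\big((1+\Phi_n)^{3/4}\Lambda_n^3\big).
 \end{equation}
\end{theorem}

\begin{remark}
 For $r=s=0$, the variable $N_n$ counts posts. If $\Phi_n\to\infty$ and $\Phi_{2n}$ is bounded by a fixed power of $\Phi_n$ for large $n$, then \eqref{eq:count} gives the strong law $N_n\sim\Phi_n$. We have not tried to optimise the exponents in the error term.
\end{remark}

The criterion can often be read off directly from the couplings.

\begin{theorem}\label{thm:explicit}
 Let $\tau:=\limsup_{k\to\infty}t_k^{1/k}\log k$.
 \begin{enumerate}[(i)]
  \item\label{it:e1} If $\tau>\pi^2/3$, then almost surely there are infinitely many posts. If $\tau<\pi^2/(3e)$, then almost surely $\iota(m)\to\infty$.
  \item\label{it:e2} Suppose that $t_k=\big(\ga/(\log k+\gb\log\log k)\big)^k$ for all large $k$, with $\ga>0$ and $\gb$ real. Then almost surely
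  \[
   \liminf_{m\to\infty}\iota(m)=
   \begin{cases}
    0&\text{if }\ga>\pi^2/3,\\
    \max\{0,\lceil\gb-3\rceil\}&\text{if }\ga=\pi^2/3,\\
    \infty&\text{if }\ga<\pi^2/3.
   \end{cases}
  \]
  \item\label{it:e3} For every $\ga>\pi^2/(3e)$, some CSG model with $\tau=\ga$ has infinitely many posts almost surely.
 \end{enumerate}
 In particular, both constants in (\ref{it:e1}) are best possible.
\end{theorem}

\begin{remark}
 To our knowledge, the example $t_k=(\ga/\log k)^k$ with $\ga>\pi^2/3$ goes back to Brightwell, and we do not claim that special case. At the critical value $\ga=\pi^2/3$ this model still has infinitely many posts: by Theorem~\ref{thm:count} and \eqref{eq:pnexplicit} below, there are $\gT(\log^3n)$ of them up to $n$. On the other hand, the choice $t_k=1/k!$ suggested in \cite{RS} has $\tau=0$, and so it is not cyclic.
\end{remark}

For Problem~(\ref{item:q2}) we use the scale-invariant coordinates
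\[
 \rho_k(m):=\frac{t^{(m)}_{k+1}}{t^{(m)}_k+t^{(m)}_{k+1}}\in[0,1],
\]
with $0/0:=0$. Percolation with parameter $p$ is the point all of whose coordinates equal $p$, and we include the limiting fixed points $p=0$ and $p=1$. Finitely supported couplings are covered by the convergence theorem of \cite{MORS}, so we may exclude them.

\begin{theorem}\label{thm:flow}
 Suppose that infinitely many couplings are positive.
 \begin{enumerate}[(i)]
  \item\label{it:f1} For every fixed $k\geq1$,
  \begin{equation}\label{eq:flow}
   \sum_{m=1}^n|\rho_k(m)-p_m|=O(\log n).
  \end{equation}
  Consequently, there is a set $E$ of density zero such that $\rho_k(m)-p_m\to0$ for every $k\geq1$ as $m\to\infty$ outside $E$.
  \item\label{it:f2} For fixed $k\geq1$ and $\delta>0$, the expected number of posts $m\in\{1,\dots,n\}$ with $|\rho_k(m)-p_m|>\delta p_m$ is $O(\Lambda_n)$, where $\Lambda_n$ is taken with $r=s=0$.
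 \end{enumerate}
\end{theorem}

So a trajectory may move along the line of fixed points forever, but it spends only $O(\log n)$ of its first $n$ steps outside any given neighbourhood of that line in the product topology. Part~(\ref{it:f2}) is needed for the cosmological interpretation, because the posts may themselves have density zero.

\subsection{Notation}

In Sections~\ref{sec:technical}--\ref{sec:criterion}, the letters $C$ and $c$ denote positive constants that depend at most on $r$ and $s$, and that may differ from line to line. Later constants, and those implicit in Landau notation, may also depend on the couplings and on other fixed parameters. The implicit constant in \eqref{eq:count} is random. Logarithms are natural and empty products equal $1$. We write $K_n:=|S_n|$, and
\[
 \gk_{r,w}(p):=\prod_{j=r+1}^w\big(1-(1-p)^j\big)
\]
for the truncation of \eqref{eq:kappa}. Both $\gk_r$ and $\gk_{r,w}$ are non-decreasing in $p$. For a finite set $W$, we let $W_p$ be a random subset containing each element independently with probability $p$.

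\section{The Ancestry Process}\label{sec:ancestry}

Following \cite{Bur}, we call $j$ an \emph{ancestor} of $m$ if $j=m$ or $m\prec j$. (The word refers to the direction of the arrows; the physics literature uses the opposite convention.) For $n\geq m$, let $a_m(n)$ be the number of ancestors of $m$ in $\{m,\dots,n\}$. We work with the complementary count
\[
 b_m(n):=n-m+1-a_m(n),
\]
which starts at $b_m(m)=0$ and increases to $\iota^+(m)$ as $n\to\infty$.

By \eqref{eq:model}, every $B\ssq[n]$ satisfies
\begin{equation}\label{eq:inside}
 \IP(S_n\ssq B)=\frac{\gl_{|B|}}{\gl_n}.
\end{equation}
Taking $|B|=n-1$ justifies \eqref{eq:pn} and shows that $p_n<1$. If $b_m(n-1)=s$, then exactly $m+s$ elements of $[n]$ are not ancestors of $m$, and $n$ joins them precisely when it chooses only among them. Hence $\{b_m(n)\}_{n\geq m}$ is a Markov chain with increments $0$ or $1$, and
\begin{equation}\label{eq:transition}
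 \IP\big(b_m(n)=s+1\mid b_m(n-1)=s\big)=\frac{\gl_{m+s}}{\gl_n}.
\end{equation}

\begin{lemma}\label{lemma:law}
 For $n\geq m\geq0$ and $s\geq0$,
 \begin{equation}\label{eq:law}
  \IP\big(b_m(n)\leq s\big)=\prod_{j=m+s+1}^n\left(1-\frac{\gl_m}{\gl_j}\right).
 \end{equation}
 The same product taken over all $j>m+s$ equals $\IP(\iota^+(m)\leq s)$.
\end{lemma}

\begin{proof}
 Denote the product by $G_n(s)$. The identity also holds for $s=-1$, where the factor with $j=m$ vanishes. For $s\geq0$ we use induction on $n$. If $n\leq m+s$, both sides equal $1$; this includes the case $n=m$. If $n>m+s$, the induction hypothesis gives
 \[
  \IP\big(b_m(n-1)=s\big)=G_{n-1}(s)-G_{n-1}(s-1)=\frac{\gl_m}{\gl_{m+s}}G_{n-1}(s).
 \]
 By \eqref{eq:transition}, therefore,
 \[
  \IP\big(b_m(n)\leq s\big)=G_{n-1}(s)-\frac{\gl_{m+s}}{\gl_n}\cdot\frac{\gl_m}{\gl_{m+s}}G_{n-1}(s)=G_n(s).
 \]
 The last assertion follows on letting $n\to\infty$.
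\end{proof}

\begin{remark}
 With $n^d$ in place of $\gl_n$, Lemma~\ref{lemma:law} is the distribution found in \cite[Section~2]{Bur}. For transitive percolation we have $\gl_n=(1-p)^{-n}$, and the lemma reads
 \begin{equation}\label{eq:lawperc}
  \IP\big(b_m(m+w)\leq s\big)=\gk_{s,w}(p).
 \end{equation}
 The distribution in this case was determined in \cite{SCC}.
\end{remark}

The ratios in \eqref{eq:law} can be written as
\begin{equation}\label{eq:ratio}
 \frac{\gl_m}{\gl_{m+j}}=\prod_{i=1}^j(1-p_{m+i}),
\end{equation}
so we need some control of the sequence $(p_n)$. It can rise abruptly. The next lemma shows that it can only fall slowly, and that $S_n$ looks locally like a percolation sample unless $p_n$ is changing quickly. The mean $\IE K_n=np_n$ is also the main parameter in \cite{BG}, and we claim no novelty for part~(\ref{it:p1}).

\begin{lemma}\label{lemma:pn}
 The following hold in every CSG model.
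 \begin{enumerate}[(i)]
  \item\label{it:p1} The sequence $np_n$ is non-decreasing.
  \item\label{it:p2} For $1\leq L\leq M$, we have $\sum_{n=L+1}^M|p_n-p_{n-1}|\leq1+2\log(M/L)$.
  \item\label{it:p3} Let $n\geq2$ and $p\in[0,1]$, and let $W\ssq[n]$ have at most $w$ elements. The total variation distance between the laws of $S_n\cap W$ and $W_p$ is at most
  \[
   w^2\left(|p_n-p_{n-1}|+\frac2n\right)+w|p_n-p|.
  \]
 \end{enumerate}
\end{lemma}

\begin{proof}
 Write $K=K_{n+1}$. As a function of $k$, the probability $\IP(K_n=k)$ is proportional to $(n+1-k)\IP(K=k)$. Thus
 \[
  \IE K_n=\frac{\IE[K(n+1-K)]}{\IE[n+1-K]}=\IE K-\frac{\Var K}{\IE[n+1-K]}\leq\IE K,
 \]
 which is (\ref{it:p1}). It follows that $p_{n-1}-p_n\leq1/n$. Hence $|p_n-p_{n-1}|\leq p_n-p_{n-1}+2/n$, and summing gives (\ref{it:p2}).

 For (\ref{it:p3}), put $\theta=K_n/n$, so that $\IE\theta=p_n$. By \eqref{eq:inside}, the indicators of $i\in S_n$ and $j\in S_n$ for distinct $i,j\in[n]$ have covariance
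 \begin{equation}\label{eq:cov}
  \frac{\gl_{n-2}}{\gl_n}-\left(\frac{\gl_{n-1}}{\gl_n}\right)^2=(1-p_n)(p_n-p_{n-1}).
 \end{equation}
 Consequently $\Var\theta\leq|p_n-p_{n-1}|+1/n$.

 Given $K_n$, the set $S_n$ is uniform among the sets of that size. We compare sampling with and without replacement, as in \cite{DF}. Since $|W|$ independent uniform draws from $[n]$ contain a repetition with probability at most $w^2/n$, the law of $S_n\cap W$ is within $w^2/n$ of the law of the mixture $W_\theta$.

 Now let $\mc A$ be any family of subsets of $W$, and put $f(x):=\IP(W_x\in\mc A)$. This is the restriction to the diagonal of a multi-affine function from $[0,1]^W$ to $[0,1]$, so $|f'|\leq w$ and $|f''|\leq2w^2$. Taylor's formula at $p_n$ gives
 \[
  |\IE f(\theta)-f(p)|\leq w^2\Var\theta+w|p_n-p|,
 \]
 and (\ref{it:p3}) follows.
\end{proof}

\section{A Technical Theorem}\label{sec:technical}

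Fix $r,s\geq0$, write $\varphi(p):=\gk_r(p)\gk_s(p)$, and let
\[
 X_m:=\one\{\iota^-(m)\leq r,\ \iota^+(m)\leq s\}.
\]
We will replace $X_m$ by a variable that only inspects the elements within distance
\[
 w=w_m:=\lceil\log^3m\rceil
\]
of $m$. Choose $m_0=m_0(r,s)$ such that $2(r+s)+100\leq w_m\leq m/10$ for all $m\geq m_0$. For such $m$, define
\begin{align*}
 \mc D_m&:=\{\text{at most $r$ of the elements $m-w,\dots,m-1$ are not below $m$}\},\\
 \mc U_m&:=\{b_m(m+w)\leq s\},
\end{align*}
and let $X'_m$ be the indicator of $\mc D_m\cap\mc U_m$. Then $X'_m\geq X_m$. The event $\mc D_m$ is determined by the sets $S_n$ with $m-w<n\leq m$, and $\mc U_m$ by those with $m<n\leq m+w$. In particular, the two events are independent.

The variation of $(p_n)$ near $m$ is measured by
\[
 V_m:=\sum_{n=m-w+1}^{m+w}|p_n-p_{n-1}|\qquad\text{and}\qquad \gep_m:=w^3\left(V_m+\frac1m\right).
\]
Note that $|p_n-p_m|\leq V_m$ for $|n-m|\leq w$. We write $p_m^*$ for the largest $p_n$ in this range.

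\begin{theorem}\label{thm:technical}
 Let $F\geq3$ and $g_m:=\min\{1,(F/m)^{1/8}\}$. For every $m\geq m_0$ with $\Phi_{2m}\leq F$,
 \begin{equation}\label{eq:tech}
  \big|\IE X'_m-\varphi(p_m)\big|+\IE[X'_m-X_m]\leq Cg_m\gep_m.
 \end{equation}
 Moreover,
 \begin{equation}\label{eq:errorsum}
  \sum_{m\geq m_0}g_m\gep_m\leq C\log^{13}F.
 \end{equation}
\end{theorem}

We first prove \eqref{eq:errorsum}. Consider the indices $m\geq m_0$ in a block $2^i\leq m<2^{i+1}$, where $w_m\leq Ci^3$. Each increment $|p_n-p_{n-1}|$ occurs in at most $Ci^3$ of the corresponding sums $V_m$, and only if $2^{i-1}<n\leq2^{i+2}$. By Lemma~\ref{lemma:pn}(\ref{it:p2}), the $V_m$ in the block add up to at most $Ci^3$, so the $\gep_m$ add up to at most $Ci^{12}$. The left-hand side of \eqref{eq:errorsum} is therefore at most
\[
 C\sum_{i\geq1}i^{12}\min\{1,(F2^{-i})^{1/8}\}\leq C\log^{13}F.
\]

For \eqref{eq:tech}, we show that the following hold whenever $m\geq m_0$ and $\Phi_{2m}\leq F$:
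\begin{enumerate}[(a)]
 \item\label{item:a} $|\IP(\mc D_m)-\gk_r(p_m)|+|\IP(\mc U_m)-\gk_s(p_m)|\leq C\gep_m$;
 \item\label{item:b} $\gk_r(p_m)+\IP(\mc U_m)\leq Cg_m$, and for $1\leq j\leq w$,
 \begin{equation}\label{eq:short}
  \IP\big(b_m(m+j)\leq s\big)\leq\gk_{s,j}(p_m^*)\leq C\big(g_m+e^{-c\sqrt j}\big);
 \end{equation}
 \item\label{item:c} $\IE[X'_m-X_m]\leq Cg_m\gep_m$.
\end{enumerate}
These claims imply \eqref{eq:tech}, because independence gives
\[
 \big|\IE X'_m-\varphi(p_m)\big|\leq\IP(\mc U_m)\,\big|\IP(\mc D_m)-\gk_r(p_m)\big|+\gk_r(p_m)\,\big|\IP(\mc U_m)-\gk_s(p_m)\big|.
\]
In their proofs we repeatedly use that $e^{-c\sqrt{w_m}}$ decays faster than every power of $m$, whereas $g_m\geq m^{-1/8}$ and $\gep_m\geq1/m$. We also need two facts about the products \eqref{eq:kappa}.

\begin{lemma}\label{lemma:kappa}
 Let $u\in\{r,s\}$.
 \begin{enumerate}[(i)]
  \item\label{it:k1} For $0<p\leq1$, the ratio of $\gk_u(p)$ to $p^{-u-1/2}e^{-\pi^2/(6p)}$ lies between $c$ and $C$.
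  \item\label{it:k2} For $j\geq1$ and $p\in[0,1]$, we have $0\leq\gk_{u,j}(p)-\gk_u(p)\leq Ce^{-c\sqrt j}$. If $p\leq3/\sqrt j$, then even $\gk_{u,j}(p)\leq Ce^{-c\sqrt j}$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 The transformation formula for Dedekind's eta function \cite[Chapter~3]{Apo} gives
 \[
  \prod_{i\geq1}(1-e^{-ih})\sim\sqrt{2\pi/h}\;e^{-\pi^2/(6h)}\qquad\text{as }h\downarrow0.
 \]
 Take $h=-\log(1-p)$, so that $1/h=1/p+O(1)$. The first $u$ factors have product asymptotic to $u!\,p^u$. This proves (\ref{it:k1}) for small $p$. For the remaining $p$, both functions are bounded away from $0$ and $\infty$.

 If $p\leq3/\sqrt j$, then $1-(1-p)^i\leq ip\leq1/2$ for all $i\leq\sqrt j/6$, whence $\gk_{u,j}(p)\leq2^{u+1-\sqrt j/6}$. Otherwise,
 \[
  \gk_{u,j}(p)-\gk_u(p)\leq\sum_{i>j}(1-p)^i\leq\frac{e^{-pj}}p\leq\sqrt j\,e^{-3\sqrt j}.
 \]
 Together these give (\ref{it:k2}).
\end{proof}

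\subsection{Proof of Claim~(\ref{item:a})}
By \eqref{eq:ratio}, we have $|\gl_m/\gl_{m+j}-(1-p_m)^j|\leq jV_m$ for $j\leq w$. Lemma~\ref{lemma:law} then yields
\[
 \big|\IP(\mc U_m)-\gk_{s,w}(p_m)\big|\leq w^2V_m\leq\gep_m.
\]

The event $\mc D_m$ depends only on the $w$ independent sets $S_n\cap\{m-w,\dots,n-1\}$ with $m-w<n\leq m$. Apply Lemma~\ref{lemma:pn}(\ref{it:p3}) with $p=p_m$ to each of them. We find that the law of the arrows inside $\{m-w,\dots,m\}$ is within total variation distance
\[
 w\big(w^2(V_m+4/m)+wV_m\big)\leq4\gep_m
\]
of transitive percolation with parameter $p_m$. Percolation on an interval is invariant under reversing both the labels and the arrows. By \eqref{eq:lawperc}, it therefore gives $\mc D_m$ the probability $\gk_{r,w}(p_m)$. The claim now follows from Lemma~\ref{lemma:kappa}(\ref{it:k2}).

\subsection{Proof of Claim~(\ref{item:b})}
The point is that a large value of $p_m^*$ persists, and so forces $\Phi_{2m}$ to be large. Let $p_m^*=p_l$, where $|l-m|\leq m/10$. By Lemma~\ref{lemma:pn}(\ref{it:p1}), we have $p_n\geq lp_l/n\geq p_m^*/3$ for $3m/2\leq n\leq2m$. Lemma~\ref{lemma:kappa}(\ref{it:k1}) shows that $\gk_u(p)^8\leq C\varphi(p/3)$ for all $p\in[0,1]$ and $u\in\{r,s\}$. Hence
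\[
 F\geq\Phi_{2m}\geq\frac m2\,\varphi(p_m^*/3)\geq cm\,\gk_u(p_m^*)^8.
\]
Since $\gk_u\leq1$, this gives $\gk_u(p_m)\leq\gk_u(p_m^*)\leq Cg_m$.

The second inequality in \eqref{eq:short} now follows from Lemma~\ref{lemma:kappa}(\ref{it:k2}), and the first from \eqref{eq:law} and \eqref{eq:ratio}. Taking $j=w$, we obtain
\begin{equation}\label{eq:Ubound}
 \IP(\mc U_m)\leq\gk_{s,w}(p_m^*)\leq Cg_m.
\end{equation}

\subsection{Proof of Claim~(\ref{item:c})}\label{ssec:claimc}
Call $m$ \emph{regular} if $V_m\leq w^{-3}$ and $p_m\geq2/\sqrt w$. If $m$ is not regular, then $\gep_m\geq1$ or $p_m^*\leq3/\sqrt w$. We use \eqref{eq:Ubound} in the first case and Lemma~\ref{lemma:kappa}(\ref{it:k2}) in the second, and get
\begin{equation}\label{eq:irregular}
 \IE X'_m\leq\gk_{s,w}(p_m^*)\leq Cg_m\gep_m\qquad\text{if $m$ is not regular.}
\end{equation}

Now let $m$ be regular, so that
\begin{equation}\label{eq:regular}
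 p_n\geq p_m/2\geq1/\sqrt w\qquad\text{for }|n-m|\leq w.
\end{equation}
There are two ways in which $X'_m\neq X_m$ can happen.

The first is that $\mc D_m$ holds but some $i<m-w$ is not below $m$. Then there are $w-r$ elements of $\{m-w,\dots,m-1\}$ none of which chooses $i$. By a union bound, this has probability at most
\[
 m\binom wr\left(1-\frac1{\sqrt w}\right)^{w-r}\leq mw^re^{-\sqrt w/2}.
\]

The second is that $\mc U_m$ holds but $\iota^+(m)>s$. Put $M=m+w$. By Lemma~\ref{lemma:law}, this has probability at most $\sum_{n>M}\gl_m/\gl_n$. From \eqref{eq:regular} we get $\gl_m/\gl_M\leq e^{-\sqrt w}$. Also $lp_l\geq mp_m\geq2$ for all $l\geq m$, so
\[
 \sum_{n>M}\frac{\gl_M}{\gl_n}\leq\sum_{n>M}\prod_{l=M+1}^n\left(1-\frac2l\right)=\sum_{n>M}\frac{M(M-1)}{n(n-1)}\leq2m.
\]
Both probabilities are thus at most $Cm^{-2}\leq Cg_m\gep_m$. This proves the claim, and with it Theorem~\ref{thm:technical}.

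\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

For $n\geq m_0$, let
\[
 N'_n:=\sum_{m=m_0}^nX'_m\qquad\text{and}\qquad Z_n:=\sum_{m=m_0}^n(X'_m-X_m),
\]
so that $|N_n-N'_n+Z_n|\leq m_0$. Fix $n$ and take $F=3+\Phi_{2n}$. Then Theorem~\ref{thm:technical} and Claims~(\ref{item:a})--(\ref{item:c}) apply to all $m_0\leq m\leq n$. Summing \eqref{eq:tech} gives
\begin{equation}\label{eq:means}
 |\IE N'_n-\Phi_n|+\IE Z_n\leq C\Lambda_n.
\end{equation}
This proves the assertion on $\IE N_n$, which is trivial for $n<m_0$.

\subsection{The variance}
Put $\gc_m:=\varphi(p_m)+g_m\gep_m$. Then $\IE X'_m\leq C\gc_m$ and $\sum_{m=m_0}^n\gc_m\leq\Phi_n+C\Lambda_n$.

Let $m_0\leq l<m\leq n$. If $m-l\geq2w_m$, then $X'_l$ and $X'_m$ are independent. Otherwise we call the pair \emph{close}. In that case $l\geq4m/5$, so $g_m\leq g_l\leq2g_m$. With $j=\min\{m-l,w_l\}$, the product $X'_lX'_m$ vanishes unless the three events
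\[
 \mc D_l,\qquad\{b_l(l+j)\leq s\},\qquad\mc U_m
\]
all occur. They are determined by the sets $S_i$ with $i\leq l$, with $l<i\leq m$, and with $i>m$, respectively, and so they are independent.

By \eqref{eq:short} and the bound $e^{-c\sqrt{w_l}}\leq Cg_l$, the middle event has probability at most $C(g_l+e^{-c\sqrt{m-l}})$. For the other two, Claims~(\ref{item:a}) and (\ref{item:b}) give
\[
 \IP(\mc D_l)\IP(\mc U_m)\leq\gk_r(p_l)\gk_s(p_m)+Cg_l\gep_m+Cg_m\gep_l\leq C(\gc_l+\gc_m),
\]
because $\gk_r(p_l)\gk_s(p_m)\leq\varphi(\max\{p_l,p_m\})$. Hence, for close pairs,
\[
 \IE[X'_lX'_m]\leq C(\gc_l+\gc_m)\big(g_l+e^{-c\sqrt{m-l}}\big).
\]

An index $i$ belongs to at most $C\log^3i$ close pairs, and $g_i\log^3i\leq C\log^3F$. Summing over close pairs, we obtain $\Var N'_n\leq C\log^3F\sum_{m=m_0}^n\gc_m$. Together with \eqref{eq:means}, this shows
\begin{equation}\label{eq:L2}
 \IE\big[(N'_n-\Phi_n)^2\big]\leq C(1+\Phi_n)\Lambda_n^2.
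\end{equation}

\subsection{The almost sure estimate}
If $\Phi_n$ is bounded, then so is $\IE N_n$. In that case $N_n$ is almost surely bounded and \eqref{eq:count} holds.

Otherwise, the sequence $\Psi_n:=(1+\Phi_n)\Lambda_n^4$ increases to infinity. The sets
\[
 J_k:=\{n\geq m_0:k^4\leq\Psi_n<(k+1)^4\},\qquad k\geq1,
\]
are then finite intervals, possibly empty. If $n$ is an endpoint of $J_k$, then $\Lambda_n\leq k+1$, and Markov's inequality applied to \eqref{eq:L2} and \eqref{eq:means} gives
\[
 \IP\big(|N'_n-\Phi_n|>k^3\big)+\IP\big(Z_n>k^3\big)\leq Ck^{-2}.
\]
By the Borel--Cantelli lemma, almost surely only finitely many of these events occur.

Since $\Lambda_n\geq1$ is non-decreasing, the increments of $\Phi_n$ are at most those of $\Psi_n$. So $\Phi_n$ varies by $O(k^3)$ on $J_k$. As $N'_n$ and $Z_n$ are non-decreasing, the bounds at the endpoints give $N_n-\Phi_n=O(k^3)=O(\Psi_n^{3/4})$ throughout $J_k$. This is \eqref{eq:count}.

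\section{Proof of Theorems~\ref{thm:posts} and \ref{thm:neck}}\label{sec:criterion}

\subsection{Bottlenecks. Proof of Theorem~\ref{thm:neck}}
Fix $r,s\geq0$. By Lemma~\ref{lemma:kappa}(\ref{it:k1}), the sequence $\Phi_n$ is bounded if and only if $\gS_{r+s}<\infty$. In that case $N_n$ is almost surely bounded, by Theorem~\ref{thm:count}.

Suppose instead that $\Phi_n\to\infty$. Then $\Phi_{2n}\leq\Phi_n^2$ for infinitely many $n$. Indeed, otherwise some $n$ would satisfy $\Phi_{2^in}\geq2^{2^i}$ for all $i$, contradicting $\Phi_{2^in}\leq2^in$. Along these values of $n$, the error term in \eqref{eq:count} is $o(\Phi_n)$. Hence $N_n\to\infty$ almost surely.

Finally, $\iota(m)\leq u$ holds exactly when $\iota^-(m)\leq r$ and $\iota^+(m)\leq s$ for one of the finitely many pairs with $r+s=u$. Thus the event that $\iota(m)\leq u$ infinitely often has probability $1$ if $\gS_u=\infty$, and probability $0$ if $\gS_u<\infty$. This proves Theorem~\ref{thm:neck}.

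\subsection{Breaks. Proof of Theorem~\ref{thm:posts}}
The first assertion is the case $u=0$ above. For the second, assume $\gS_0<\infty$, and take $r=s=0$ and $F=3+\sup_n\Phi_n<\infty$. By Theorem~\ref{thm:technical}, the three sequences $\IE X_m$, $\IE X'_m$ and $g_m\gep_m$ are summable. Let $\mc B_m$ be the event of a break at $m$. By the Borel--Cantelli lemma, it suffices to show that
\begin{equation}\label{eq:breakgoal}
 \IP(\mc B_m)\leq\IE X_{m-1}+e^8\,\IE X'_m+Cg_m\gep_m\qquad\text{for }m\geq m_0.
\end{equation}

Let $Y\geq1$ be the number of maximal elements of the order on $[m]$. Let $z_a$ be the probability that $S_m$ contains a given set of $a$ elements, so that $p_m=z_1\geq z_2\geq\cdots$. By induction on $n$, the event $\mc B_m$ occurs if and only if, for every $n\geq m$, either $S_n\not\ssq[m]$ or $S_n$ contains all $Y$ maximal elements. Conditionally on $S_n\ssq[m]$, the set $S_n$ has the law of $S_m$. We thus obtain a variant of \eqref{eq:law}:
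\begin{equation}\label{eq:breaklaw}
 \IP(\mc B_m\mid S_0,\dots,S_{m-1})=\prod_{n\geq m}\left(1-\frac{\gl_m}{\gl_n}(1-z_Y)\right).
\end{equation}

Since $\gl_m(1-z_Y)\geq\gl_{m-1}$, the first $w$ factors have product at most $\gk_{0,w}(p_m^*)$. By \eqref{eq:irregular}, this proves \eqref{eq:breakgoal} when $m$ is not regular.

Now let $m$ be regular. If $Y=1$ and $\mc B_m$ occurs, then $m-1$ is a post, which accounts for the first term in \eqref{eq:breakgoal}. If $Y\geq2$, then \eqref{eq:cov} gives $z_Y\leq z_2\leq p_m^2+V_m\leq2p_m^2$. Write $x_j=\gl_m/\gl_{m+j}$. By \eqref{eq:regular}, we have $x_j\leq(1-p_m/2)^j$ for $1\leq j\leq w$, and so $\sum_{j=1}^wx_j/(1-x_j)\leq4/p_m^2$. On the event $\{Y\geq2\}$, the product \eqref{eq:breaklaw} is therefore at most
\[
 z_Y\prod_{j=1}^w(1-x_j)\left(1+\frac{z_2x_j}{1-x_j}\right)\leq e^8z_Y\,\IP(\mc U_m).
\]
Since $\IE z_Y=\IP(\iota^-(m)=0)\leq\IP(\mc D_m)$, taking expectations gives the second term in \eqref{eq:breakgoal}. This completes the proof.

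\section{Proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}

We begin with a sufficient condition for divergence:
\begin{equation}\label{eq:sufficient}
 \limsup_{n\to\infty}p_n\log n>\pi^2/3\qquad\Longrightarrow\qquad\gS_0=\infty.
\end{equation}
Indeed, by Lemma~\ref{lemma:pn}(\ref{it:p1}) there are then $a>\pi^2/3$, $\delta>0$ and infinitely many $n$ such that $p_m\geq a/\log n$ for all $n\leq m\leq(1+\delta)n$. These $m$ contribute at least $\delta n^{1-\pi^2/(3a)}$ to $\gS_0$, and this quantity is unbounded.

We will also use that $\binom nk=\big((e+o(1))n/k\big)^k$ when $k\to\infty$ and $k=o(n)$.

\subsection{General couplings}
Suppose that $\pi^2/3<a<\tau$. There are infinitely many $k$ with $t_k\geq(a/\log k)^k$. For these $k$ and $n=\floor{k\log k/a}$,
\[
 \log\gl_n\geq\log\left(\binom nkt_k\right)\geq(1+o(1))k=(a+o(1))\frac n{\log n}.
\]
Since $\log\gl_n=\log t_0-\sum_{m=1}^n\log(1-p_m)$, this forces $\limsup p_n\log n\geq a$. So \eqref{eq:sufficient} and Theorem~\ref{thm:posts} give infinitely many posts.

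Next suppose that $\tau<a<\pi^2/(3e)$. The couplings are then bounded, so the terms of $\gl_n$ with $k\leq n/\log^3n$ add up to at most $\exp(O(n/\log^2n))$. For larger $k$ we have $t_k\leq((a+o(1))/\log n)^k$, uniformly in $k$. The binomial theorem now gives $\log\gl_n\leq(a+o(1))n/\log n$. With $M=\lceil en\rceil$, Lemma~\ref{lemma:pn}(\ref{it:p1}) yields
\[
 np_n\sum_{m=n+1}^M\frac1m\leq\sum_{m=n+1}^Mp_m\leq\log\frac{\gl_M}{t_0}\leq(ea+o(1))\frac n{\log n}.
\]
Hence $\limsup p_n\log n\leq ea<\pi^2/3$, and every $\gS_u$ is finite. By Theorem~\ref{thm:neck}, this proves (\ref{it:e1}).

\subsection{Couplings near the threshold}
In the setting of (\ref{it:e2}), we claim that
\begin{equation}\label{eq:pnexplicit}
 \frac1{p_n}=y+O(1),\qquad\text{where}\qquad y=y_n:=\frac{\log n+(\gb-1)\log\log n}{\ga}.
\end{equation}
Changing finitely many couplings changes $\gl_n$ by a polynomial in $n$. As $\gl_n$ grows faster than any polynomial, this changes $p_n$ by $o(1/n)$. We may therefore assume that all couplings are positive.

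A direct calculation gives
\[
 \sigma_k:=\frac{t_k}{t_{k+1}}=\frac{\log k+\gb\log\log k}{\ga}+O(1)\qquad\text{as }k\to\infty.
\]
So there is a constant $A>0$ such that, for large $n$, we have $\sigma_k\leq y+A$ for all $k\leq2n/y$ and $\sigma_k\geq y-A$ for all $k\geq n/(2y)$. Put $k_-=n/(y+A+2)$ and $k_+=n/(y-A)$. The ratio
\[
 \frac{\IP(K_n=k+1)}{\IP(K_n=k)}=\frac{n-k}{(k+1)\sigma_k}
\]
is at least $1+1/(y+A)$ when $k+1\leq k_-$, and at most $1-1/(y-A)$ when $k_+\leq k\leq n$. Thus a value at distance $d$ from the interval $[k_-,k_+]$ has probability $O(e^{-d/(2y)})$. It follows that $\IE K_n$ lies within $O(y^2)$ of that interval, which proves \eqref{eq:pnexplicit}.

By \eqref{eq:pnexplicit}, the $n$-th term of $\gS_u$ is of order
\[
 (\log n)^{u+1}\big(n(\log n)^{\gb-1}\big)^{-\pi^2/(3\ga)}.
\]
The series diverges for every $u$ if $\ga>\pi^2/3$, and converges for every $u$ if $\ga<\pi^2/3$. For $\ga=\pi^2/3$ it diverges exactly when $u\geq\gb-3$. Theorem~\ref{thm:neck} now gives (\ref{it:e2}).

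\subsection{Lacunary couplings}
Let $k_1=3$ and $k_{i+1}=2^{k_i}$. Set $t_0=1$ and $t_{k_i}=(\ga/\log k_i)^{k_i}$, and let all other couplings be zero. Then $\tau=\ga$.

Choose $a$ with $\pi^2/3<a<e\ga$, and consider $k=k_i$ and $n=\floor{k\log k/a}$ as $i\to\infty$. The term $\binom nkt_k=(e\ga/a+o(1))^k$ grows exponentially in $k$. The terms of $\gl_n$ with smaller index add up to $O\big((n+1)^{k_{i-1}}\big)=e^{O(\log^2k)}$. Hence $\IP(K_n\geq k)\to1$, and
\[
 p_n\geq(1-o(1))\frac kn=\frac{a+o(1)}{\log n}.
\]
Part~(\ref{it:e3}) follows from \eqref{eq:sufficient} and Theorem~\ref{thm:posts}.

\section{Proof of Theorem~\ref{thm:flow}}\label{sec:flow}

\subsection{Attraction to the fixed points}
Fix $k\geq0$. Since infinitely many couplings are positive, there is an $m_1\geq1$ such that $t_k^{(m)}$, $t_{k+1}^{(m)}$ and $t_{k+2}^{(m)}$ are positive for all $m\geq m_1$. Call these three numbers $x$, $y$ and $z$. By \eqref{eq:renorm}, we have $t^{(m+1)}_j=t^{(m)}_j+t^{(m)}_{j+1}$ for all $j$. Hence
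\[
 \rho_k(m)=\frac y{x+y},\qquad\rho_{k+1}(m)=\frac z{y+z},\qquad\rho_k(m+1)=\frac{y+z}{x+2y+z},
\]
and therefore
\begin{equation}\label{eq:identity}
 \rho_{k+1}(m)-\rho_k(m)=1-\xi_m,\qquad\text{where}\qquad\xi_m:=\frac{\rho_k(m)}{\rho_k(m+1)}.
\end{equation}

Next, $\rho_k(m)=1-t_k^{(m)}/t_k^{(m+1)}$ is the quantity $p_{m+1}$ formed from the shifted couplings $(t_{k+j})_{j\geq0}$. The proof of Lemma~\ref{lemma:pn}(\ref{it:p1}) needs only that the two normalising constants involved are positive, so it applies to these couplings for $m\geq m_1$. It gives $\xi_m\leq1+1/(m+1)$. Consequently,
\[
 |1-\xi_m|\leq1-\xi_m+\frac2{m+1}\leq-\log\xi_m+\frac2{m+1}.
\]
The logarithms telescope. As $\rho_k(n+1)\leq1$, we obtain from \eqref{eq:identity} that
\[
 \sum_{m=m_1}^n|\rho_{k+1}(m)-\rho_k(m)|\leq-\log\rho_k(m_1)+2\log(n+1).
\]
Since $\rho_0(m)=p_{m+1}$, the estimate \eqref{eq:flow} follows from the triangle inequality and Lemma~\ref{lemma:pn}(\ref{it:p2}).

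By \eqref{eq:flow} and dominated convergence, the Ces\`aro means of the non-negative sequence $\sum_{k\geq1}2^{-k}|\rho_k(m)-p_m|$ tend to zero. The sequence itself therefore tends to zero outside a set of density zero. This proves (\ref{it:f1}).

\subsection{The couplings at posts}
Take $r=s=0$ and $F=3+\Phi_{2n}$, and consider $m_0\leq m\leq n$. By \eqref{eq:irregular} and \eqref{eq:errorsum}, the expected number of posts at indices that are not regular is $O(\Lambda_n)$.

Suppose that $m\in[2^i,2^{i+1})$ is regular and satisfies $|\rho_k(m)-p_m|>\delta p_m$. Then $m$ contributes at least $c\delta i^{-3/2}$ to the sum in \eqref{eq:flow}. That sum, taken up to $2^{i+1}$, is $O(i)$, so the block contains $O(i^{5/2})$ such indices. By \eqref{eq:Ubound}, each of them is a post with probability at most $Cg_m$. The expected number of these posts is thus of order at most
\[
 \sum_{i\geq1}i^{5/2}\min\{1,(F2^{-i})^{1/8}\}=O(\Lambda_n),
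\]
which proves (\ref{it:f2}).

\end{document}
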